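\documentclass[a4paper,11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\di}{\,\mathrm{d}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Res}{\mathsf{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\supp}{supp}
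\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\RCD}{RCD}

\begin{document}
\title{Rates of local spectral convergence in $\RCD^*(K,N)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a quantitative form of the local spectral convergence theorem of Ambrosio and Honda, valid for every radius. Suppose that two $\RCD^*(K,N)$ spaces can be matched by moving mass by at most $\eps$ and discarding an amount $\eta$ of mass. Then the graphs of the Dirichlet eigenvalues of their balls, as functions of the radius, are within distance $C(\eps^\alpha+\eta^{1/3})$, for every $\alpha<1$. For $N>3$ the exponent $1/3$ is optimal, and no $\alpha>1$ is possible. For the spectrum of a compact space the error is at most $C(\eps+\eta)^\alpha$.
\end{abstract}

\tableofcontents

\section{Introduction}

Along a measured Gromov--Hausdorff (mGH) convergent sequence of compact $\RCD^*(K,N)$ spaces, each eigenvalue $\lambda_k$ of the Laplacian converges. For Riemannian manifolds with a lower Ricci bound this is the theorem of Cheeger--Colding \cite{CC}, which settled a conjecture of Fukaya \cite{Fu}. The synthetic version is due to Gigli--Mondino--Savar\'e \cite{GMS}.

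The Dirichlet eigenvalues $\lambda_k^D(B_R(o))$ of a ball need not converge. Ambrosio and Honda \cite[Theorem 3.4]{AH} proved that local spectral convergence, with converging centers and radii, holds at a ball $B_R(o)$ of the limit space exactly when
\begin{equation}\label{eq:AH}
H^{1,2}_0(B_R(o))=\bigcap_{s>0}H^{1,2}_0(B_{R+s}(o)),
\end{equation}
and that \eqref{eq:AH} fails for at most countably many $R$. The problem was studied independently in \cite{ZZ}, and the underlying Mosco convergence has since been extended in \cite{NRV,ANRV}. These results are qualitative. Error bounds are available for nonlocal and graph Laplacians \cite{BIK,Di,In}, but we know of no earlier rate for the Laplacians of two general $\RCD^*(K,N)$ spaces.

Our aim is to replace the theorem of \cite{AH} by an inequality which requires no condition on the ball, and to determine its exponents. Let $(X,\dist,\m,o)$ and $(Y,\dist,\n,o')$ be pointed spaces, isometrically embedded in a metric space $Z$. An \emph{$\eps$-coupling} is a measure $\pi$ on $X\times Y$, concentrated on $\{\dist(x,y)\le\eps\}$, whose marginals satisfy $\pi_X\le\m$ and $\pi_Y\le\n$. Its \emph{defect} is the measure
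\[
\beta:=(\m-\pi_X)+(\n-\pi_Y)
\]
on $Z$. Similar partial couplings are used in \cite{BIK}. Let $\eta$ be the $\beta$-measure of a large ball. The main result (Theorem~\ref{thm:main}) is that, for every $\alpha<1$ and \emph{every} $R$ in a given compact interval of $(0,\infty)$,
\begin{equation}\label{eq:main}
\lambda_k^D(B_{R+4\delta}(o'))\le\lambda_k^D(B_R(o))+C\delta,
\qquad \delta:=\dist(o,o')+\eps^\alpha+\eta^{1/3}.
\end{equation}
The spaces can be exchanged. The constant is uniform on the usual precompact classes, and collapsing is allowed.

Along an mGH-convergent sequence one can achieve $\delta\to0$: split a large ball into small sets with negligible boundary, and couple the common part of the masses of each set. For a fixed radius we obtain (Corollary~\ref{cor:fixed})
\begin{equation}\label{eq:fixedintro}
|\lambda_k^D(B_R(o'))-\lambda_k^D(B_R(o))|\le C\bigl(\delta+\T(R+4\delta)-\T(R-4\delta)\bigr),
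\end{equation}
together with the same bound for the resolvents. Here $\T$ is a nondecreasing function, depending only on $(X,\dist,\m,o)$, whose points of continuity are precisely the radii satisfying \eqref{eq:AH}. So \eqref{eq:fixedintro} contains the convergence proved in \cite{AH}, and it gives the rate $O(\delta)$ for almost every $R$.

For compact probability spaces, \eqref{eq:main} yields the H\"older exponent $1/3$ with respect to the pointed Gromov--Hausdorff--Prokhorov distance. It also yields every exponent below $p/(p+3)$ with respect to the $L^p$-transportation distance (Remark~\ref{rem:distances}). None of these thresholds can be raised, as we now show.

\begin{example}\label{ex:sharp}
Let $N>3$, fix $0<c_1<c_2\le N-3$, and define $k_i$ by $k_i^3=(3+c_i)/c_i$. For small $r>0$ consider $[0,1]$, with base point $1$ and with the measures
\[
\m_i=w_i(t)\di t,\qquad w_i(t):=t^2\min\{1,t/(k_ir)\}^{c_i},\qquad i=1,2.
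\]
Since $w_i^{1/(N-1)}$ is concave, these are $\RCD^*(0,N)$ spaces. Both measures have mass $(1-r^3)/3$, and they agree outside $[0,Cr]$. Hence there is a $0$-coupling with $\eta\le Cr^3$, there is a $Cr$-coupling with $\eta=0$, and $W_p(\m_1,\m_2)\le Cr^{1+3/p}$.

Let $\Lambda_i(\tau)$ be the first Dirichlet eigenvalue of $B_{1-\tau}(1)=(\tau,1]$ for $\m_i$. For $\tau\le r/2$ we have
\[
C^{-1}\tau(\tau/r)^{c_i}\le\Lambda_i(\tau)\le C\tau(\tau/r)^{c_i}.
\]
The lower bound follows from $u^2\le\int_\tau^1w_i^{-1}\cdot\int_\tau^1(u')^2w_i$, valid if $u(\tau)=0$. The upper bound follows by testing with $\min\{1,t/\tau-1\}$. If $\tau/r$ is a sufficiently small constant, then $\Lambda_1(\tau/2)\ge\Lambda_2(\tau)+cr$, with $c>0$ independent of $r$. Thus an inequality $\Lambda_1(\tau-s)\le\Lambda_2(\tau)+s$ forces $s\ge c'r$. Letting $r\downarrow0$, we see that in \eqref{eq:main} the exponent of $\eta$ cannot exceed $1/3$ and that of $\eps$ cannot exceed $1$. Likewise, no exponent above $p/(p+3)$ is possible for $W_p$.
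\end{example}

The exponent $1/3$ is caused by the Dirichlet condition. For the spectrum of compact spaces we prove (Theorem~\ref{thm:global}) that
\[
|\lambda_k(X)-\lambda_k(Y)|\le C(\eps+\eta)^\alpha\qquad\text{for every }\alpha<1.
\]
This is an almost Lipschitz version of the theorems of \cite{CC,GMS}. Multiplying the distance by $1+\eps$ shows that $\alpha>1$ is again impossible. We do not decide the endpoint $\alpha=1$, and we do not claim that $1/3$ is optimal when $N\le3$. Our constants are not explicit, since one step uses compactness.

The core of the proof is an estimate for the failure of Green's identity when the two functions live on different spaces (Theorem~\ref{thm:key}). The Hopf--Lax semigroup depends only on the distance, and it detects the energy averaged over a time interval $(0,s)$, as in \cite{AGS}. Letting $s\to0$ with $\eps$ would lose a power of $\eps$. Instead we keep $s$ fixed, and we bound the change of the error during this time by a small multiple of the very quantity being estimated. This uses a decomposition modeled on Bony's paraproduct \cite{Bo}, and the propagation of Laplacian bounds by the Hopf--Lax semigroup from \cite{MS1,MS2,Gi2}.

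Section~\ref{sec:prel} collects the tools concerning a single space. Section~\ref{sec:green} proves the stability of Green's identity. Section~\ref{sec:dir} applies it to a penalized Dirichlet problem and derives the results above.

\section{Notation and preliminary results}\label{sec:prel}

We refer to \cite{AH} for the definition of $\RCD^*(K,N)$ spaces and of $\Gamma$, $\Delta$, $H^{1,2}_0$ and the heat flow $h_t$. All spaces have full support, so they are proper and geodesic. Without loss of generality $K\le0$ and $N\ge2$. The letters $C,c$ denote positive constants depending only on $K$, $N$, an exponent $\alpha\in(0,1)$ and, where they occur, the parameters $L$ and $k$.

For Lipschitz $f$ we write $|\nabla f|$ for the slope. By \cite{Ch}, $\Gamma(f)=|\nabla f|^2$ almost everywhere. We set $\E(f,g)=\int\Gamma(f,g)\di\m$ and $\E(f)=\E(f,f)$. When $\Delta f$ is a measure, $\|\Delta f\|_1$ is its total variation.

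We use freely the Bishop--Gromov inequality, and in particular local doubling. We also need the Poincar\'e inequality \cite{Ra}, the Laplacian comparison \cite{Gi1}, the Wasserstein contraction \cite{EKS} and the bounds for the heat kernel $p_t$ in \cite[Theorem 1.2, Corollary 1.2 and its proof]{JLZ}. For $r,t\le5$ they read
\begin{gather}
\int_{B_r(x)}|f-f_{B_r(x)}|\di\m\le Cr\int_{B_{2r}(x)}|\nabla f|\di\m,\label{eq:poinc}\\
\Delta\dist(z,\cdot)^2\le C(1+\dist(z,\cdot))\m,\label{eq:comp}\\
W_2\bigl(p_t(x,\cdot)\m,p_t(z,\cdot)\m\bigr)\le e^{-Kt}\dist(x,z),\label{eq:contr}\\
\bigl(p_t+\sqrt t\,|\nabla_xp_t|+t|\partial_tp_t|\bigr)(x,z)\le\frac{C}{\m(B_{\sqrt t}(x))}e^{-\dist(x,z)^2/5t}.\label{eq:gauss}
\end{gather}

\subsection{Heat flow and dyadic decomposition}

Fix $\kappa=\kappa(K,N)>2$ so large that $\int e^{-(\kappa-2)\dist(x,\cdot)/r}\di\m\le C\m(B_r(x))$ for all $r\le1$. For such $r$ put
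\[
\A_rf(x):=\int\frac{e^{-\kappa\dist(x,z)/r}}{\m(B_r(x))+\m(B_r(z))}\,|f(z)|\di\m(z),
\]
with the obvious meaning for measures. The kernel is symmetric, and $\A_r$ is bounded on every $L^p$ uniformly in $r$. Moreover $\A_rf(x')\le C\A_rf(x)$ if $\dist(x,x')\le30r$. By \eqref{eq:gauss},
\begin{equation}\label{eq:H}
|h_tf|+r|\nabla h_tf|+r^2|\Delta h_tf|\le C\A_rf\qquad\text{for }r^2\le t\le4r^2.
\end{equation}
Subtracting constants, we get for $t\le1$
\begin{equation}\label{eq:HLip}
|h_tf-f|+\sqrt t\,|\nabla h_tf|+t|\Delta h_tf|\le C\sqrt t\,\Lip f.
\end{equation}
For $\tau\le1$ the resolvent $\Res_\tau:=(1-\tau\Delta)^{-1}=\int_0^\infty e^{-t}h_{\tau t}\di t$ therefore satisfies
\begin{equation}\label{eq:res}
\Lip(\Res_\tau f)\le C\min\{\tau^{-1/2}\|f\|_\infty,\ \Lip f+\|f\|_\infty\}.
\end{equation}

For every bounded set $E$ and every $r\le1$ there is a \emph{cut-off at scale $r$}. This is a function $0\le\chi\le1$, equal to $1$ on $E$ and supported in the open $r$-neighborhood of $E$, with $r|\nabla\chi|+r^2|\Delta\chi|\le C$. As in \cite[Lemma 3.1]{MN}, one applies $h_{cr^2}$ to a Lipschitz cut-off and composes with a smooth function. If no scale is mentioned, it is $1$.

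We shall measure functions locally by
\[
[u]_r(x):=\operatorname*{ess\,sup}_{B_{30r}(x)}\bigl(|\nabla u|+r|\Delta u|\bigr),\qquad
[u]^*_r(x):=[u]_r(x)+r^{-1}\sup_{B_{30r}(x)}|u|.
\]
Put $r_j:=10^{-3}\,2^{-j}$ for $j\ge0$. Let $u$ be Lipschitz and compactly supported, with $\Delta u$ a finite measure. Choose a cut-off $\chi$ equal to $1$ on $\supp u$, and set
\[
u_{\le j}:=\chi h_{r_j^2}u,\qquad u_0:=u_{\le0},\qquad u_j:=u_{\le j}-u_{\le j-1}\quad(j\ge1).
\]
Then $u=\sum_ju_j$, uniformly and in $H^{1,2}$.

\begin{lemma}[Dyadic pieces]\label{lem:dyadic}
With $r=r_j$, one has
\begin{gather*}
[u_j]^*_r\le Cr\A_r(|u|+|\Delta u|),\qquad [u_j]^*_r+[u_{\le j}]_r\le Cr^{-1}\A_ru,\\
[u_j]^*_r+[u_{\le j}]_r\le C(\Lip u+\|u\|_\infty).
\end{gather*}
\end{lemma}
\begin{proof}
For $j\ge1$ we have $u_j=-\chi\int_{r^2}^{4r^2}h_t\Delta u\di t$, so the first bound follows from \eqref{eq:H} and the Leibniz rule. The case $j=0$ and the second bound follow from \eqref{eq:H} applied to $u$. The third follows from \eqref{eq:HLip}.
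\end{proof}

\begin{lemma}[Thin shells]\label{lem:shell}
Let $o\in X$, $R\in[1/L,L]$ and $\Sigma_w:=\{|\dist(o,\cdot)-R|\le w\}$. For $w>0$ and $r\le1$,
\[
\A_r1_{\Sigma_w}(x)\le C\min\{1,w/r\}\,e^{-\dist(x,\Sigma_w)/r}.
\]
\end{lemma}
\begin{proof}
The bound with $1$ in place of the minimum is clear, so we may assume $w\le R/2$. Let $\rho=\dist(o,\cdot)$, so that $\Gamma(\rho)=1$ a.e., and let $\varphi=e^{-(\kappa-1)\dist(x,\cdot)/r}$. Test \eqref{eq:comp} for $\rho^2$ with $\varphi\min\{2w,(R+w-\rho)_+\}$. This gives
\[
\int_{\Sigma_w}2\rho\varphi\di\m\le Cw\int(\varphi+|\nabla\varphi|)\di\m\le C\frac wr\,\m(B_r(x)).
\]
Since $2\rho\ge R$ on $\Sigma_w$, the claim follows.
\end{proof}

\subsection{The Hopf--Lax semigroup}

Let $Q_tg(x):=\min_z\{g(z)+\dist(x,z)^2/2t\}$ and $Q_0g:=g$. If $g$ is $1$-Lipschitz, so is $Q_tg$. In that case $g-t/2\le Q_tg\le g$, and minimizers lie within distance $2t$ of $x$. By \cite[Theorem 3.6]{AGS},
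\begin{equation}\label{eq:HJ}
\partial_tQ_tg=-\tfrac12\Gamma(Q_tg)\qquad\text{a.e. in }(0,\infty)\times X.
\end{equation}
The next lemma is a version of results in \cite{MS1,MS2,Gi2}, which build on Kuwada's duality \cite{Ku}. We include a proof.

\begin{lemma}[Laplacian bounds]\label{lem:HL}
Let $f\le g$ be compactly supported $1$-Lipschitz functions with $|f|,|g|\le20$ and $|\Delta f|\le1$. Suppose that $f=g$ outside a compact set $E$. Then, for $0<t\le1$, $\Delta Q_tg$ is a measure and
\[
\|\Delta Q_tg\|_1\le C\bigl(\m(\supp Q_tg)+\m(E)/t\bigr).
\]
\end{lemma}
\begin{proof}
If $w$ is Lipschitz and compactly supported, an inequality $h_\tau w\le w+a\tau$ for all small $\tau$ implies $\Delta w\le a\m$.

Fix $x$ and a minimizer $z$ for $Q_tg(x)$, and let $\psi=\min\{\dist(z,\cdot)^2,100\}$. Then $Q_tg\le g(z)+\psi/2t$, with equality at $x$. By \eqref{eq:comp} we have $\Delta\psi\le C\m$, hence $h_\tau\psi\le\psi+C\tau$. Thus $h_\tau Q_tg(x)\le Q_tg(x)+C\tau/t$, and
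\begin{equation}\label{eq:HL1}
\Delta Q_tg\le Ct^{-1}\m.
\end{equation}
Now let $z$ be a minimizer for $Q_tf(x)$. Integrate the inequality $Q_tf(x')\le f(z')+\dist(x',z')^2/2t$ against an optimal plan for \eqref{eq:contr}. For $\tau\le1$ we get
\[
h_\tau Q_tf(x)\le h_\tau f(z)+e^{-2K\tau}\dist(x,z)^2/2t\le Q_tf(x)+C\tau,
\]
and therefore
\begin{equation}\label{eq:HL2}
\Delta Q_tf\le C\m.
\end{equation}

Let $E_t$ be the compact set of points $x$ such that $Q_tf(x)$ has a minimizer in $E$. Let $\varphi$ be a cut-off, at any scale, equal to $1$ on $E$. For small $\sigma>0$, \eqref{eq:HL2} holds also for $\tilde f=f-\sigma\varphi$, with a constant independent of $\varphi$. By \eqref{eq:HJ}, the function $w_t=Q_tf-Q_t\tilde f\ge0$ satisfies
\[
\frac{d}{dt}\int w_t\di\m=-\frac12\E(w_t,Q_tf+Q_t\tilde f)\le C\int w_t\di\m.
\]
Since $w_t\ge\sigma$ on $E_t$, we obtain $\m(E_t)\le C\int\varphi\di\m$. Letting the scale of $\varphi$ tend to $0$ gives $\m(E_t)\le C\m(E)$.

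On the open set $X\setminus E_t$ we have $Q_tg=Q_tf$. Hence \eqref{eq:HL1} and \eqref{eq:HL2} give $\Delta Q_tg\le C(1+t^{-1}1_{E_t})\m$. This suffices, because $\Delta Q_tg$ has total mass zero and is concentrated on $\supp Q_tg$.
\end{proof}

\section{Stability of Green's identity}\label{sec:green}

In this section $(X,\dist,\m)$ and $(Y,\dist,\n)$ are $\RCD^*(K,N)$ spaces, $Z=X\cup Y$, and $\pi$ is an $\eps$-coupling with defect $\beta$, where $0<\eps\le1$. We put $\mu:=\pi_X+\pi_Y$. Each operator acts in the space on which its argument is defined. In integrals against $\pi$, functions on $X$ are evaluated at the first variable $x$ and functions on $Y$ at the second variable $y$.

\subsection{The error form}

For $u$ on $X$ and $z\in Z$ with $\dist(z,X)<2\eps$, set
\[
\bar u(z):=\frac{\int(3\eps-\dist(z,\cdot))_+\,u\di\m}{\int(3\eps-\dist(z,\cdot))_+\di\m}.
\]
Let $\M f(x)$ be the mean of $|f|$ on $X\cap B_{10\eps}(x)$. By doubling, $\M$ is bounded on every $L^p$. The same definitions apply on $Y$.

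Let $(x,y)\in\supp\pi$ and $a\in\mathbb R$. By doubling, $|\bar u(y)-a|+\eps|\nabla\bar u|(y)$ is at most $C$ times the mean of $|u-a|$ on $X\cap B_{5\eps}(x)$. Together with \eqref{eq:poinc} this gives, for Lipschitz $u$,
\begin{equation}\label{eq:bar}
\begin{gathered}
|\nabla\bar u|(y)\le C\,\M|\nabla u|(x),\\
|\bar u(y)-u(x)|\le C\min\Bigl\{(|u|+\M u)(x),\ \eps\sup_{B_{10\eps}(x)}|\nabla u|\Bigr\}.
\end{gathered}
\end{equation}
Also, $\bar u$ is $(C\Lip u)$-Lipschitz on the projection $Y_\pi$ of $\supp\pi$ to $Y$.

For Lipschitz functions $u$ on $X$ and $v$ on $Y$, one of them compactly supported, define
\[
S(u,v):=\int\bigl(\Gamma(\bar u,v)(y)-\Gamma(u,\bar v)(x)\bigr)\di\pi.
\]
This form is bilinear and does not change when constants are added to $u$ or $v$. It depends only on the values of $v$ in the $4\eps$-neighborhood of $\supp u$, and it changes sign when the spaces are exchanged. By \eqref{eq:bar},
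\begin{equation}\label{eq:triv}
|S(u,v)|\le C\int\bigl(\M|\nabla u|\,|\nabla v|+|\nabla u|\,\M|\nabla v|\bigr)\di\pi.
\end{equation}
If both Laplacians are bounded, we also consider the error in Green's identity,
\[
\G(u,v):=\int(v\Delta u-u\Delta v)\di\pi.
\]

\begin{lemma}\label{lem:compare}
Let $u,v$ be Lipschitz and supported in a bounded Borel set $B\subset Z$.
\begin{itemize}
\item[(a)] If $\Delta u,\Delta v$ are bounded, then
\begin{align*}
|S(u,v)-\G(u,v)|\le{}&\int\bigl(|\bar u(y)-u(x)||\Delta v|+|\bar v(x)-v(y)||\Delta u|\bigr)\di\pi\\
&+C\beta(B)\bigl(\Lip u\Lip v+\|u\|_\infty\|\Delta v\|_\infty+\|v\|_\infty\|\Delta u\|_\infty\bigr).
\end{align*}
\item[(b)] If $u,v$ are $1$-Lipschitz, $\Delta u,\Delta v$ are measures, and $|u(x)-v(y)|\le\Lambda$ on $\supp\pi$, then
\[
|S(u,v)-\E(v)+\E(u)|\le C(\Lambda+\eps)(\|\Delta u\|_1+\|\Delta v\|_1)+C\beta(B).
\]
\end{itemize}
\end{lemma}
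\begin{proof}
By symmetry it is enough to treat $\int\Gamma(\bar u,v)\di\pi_Y$. By locality of $\Gamma$, we may replace $\bar u$ by any Lipschitz function on $Y$ which agrees with it on $Y_\pi$.

For (a), take an extension with the same Lipschitz constant and supremum. Replace $\pi_Y$ by $\n$, integrate by parts, and replace $\n$ by $\pi_Y$ again. The result is $-\int\bar u\Delta v\di\pi_Y$, up to the stated multiple of $\beta(B)$.

For (b), extend $\bar u-v$ from $Y_\pi$ to a $C$-Lipschitz function $w$ with $|w|\le\Lambda+C\eps$. Then $\int\Gamma(v+w,v)\di\pi_Y=\E(v)-\int w\di(\Delta v)+O(\beta(B))$.
\end{proof}

\begin{definition}[Atoms]
Let $p\in Z$ and $\eps\le r\le1$. A \emph{$(p,r)$-atom} on $X$ or on $Y$ is a Lipschitz function $u$ supported in $B_r(p)$ with $r^{-1}|u|+|\nabla u|+r|\Delta u|\le1$. When $\mu(B_{2r}(p))>0$ we put
\[
\xi(p,r):=\frac\eps r+\frac{\beta(B_{50r}(p))}{\mu(B_{2r}(p))}.
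\]
\end{definition}

Any two $(p,r)$-atoms, $u$ on $X$ and $v$ on $Y$, satisfy $|S(u,v)|\le C\mu(B_{2r}(p))$. So the balls with $\mu(B_{2r}(p))=0$ can be ignored. Fix $\alpha\in(0,1)$, and let $M$ be the least number $\ge1$ such that
\begin{equation}\label{eq:M}
|S(u,v)|\le M\,\xi(p,r)^\alpha\mu(B_{2r}(p))
\end{equation}
for all $p$, all $r\in[\eps,1]$ and all such atoms. It is finite because $\xi\ge\eps$. Our goal is to bound $M$ by a constant.

\begin{lemma}[One scale]\label{lem:one}
Let $\eps\le r\le r_0$. Let $u,v$ be Lipschitz functions with bounded Laplacians, supported in a bounded set with $1$-neighborhood $B$. Put $F(x,y)=[u]^*_r(x)[v]_r(y)$ and $I=\int F\di\pi$. Then
\[
|S(u,v)|\le CM\Bigl((\eps/r)^\alpha I+\bigl(\beta(B)\sup F\bigr)^\alpha I^{1-\alpha}\Bigr).
\]
The same holds with $F=[u]_r[v]^*_r$.
\end{lemma}
\begin{proof}
Take a maximal $r$-separated set $\{p_i\}\subset X$. Normalizing cut-offs at scale $r$, we get a partition of unity $\varphi_i$ with $\supp\varphi_i\subset B_{2r}(p_i)$ and $r|\nabla\varphi_i|+r^2|\Delta\varphi_i|\le C$. Let $\psi_i$ be a cut-off on $Y$ at scale $r$, equal to $1$ on $B_{6r}(p_i)$. Let $c_i$ be a value taken by $v$ on that ball; if the ball misses $Y$, the corresponding term below vanishes. Then
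\[
S(u,v)=\sum_iS\bigl(\varphi_iu,\psi_i(v-c_i)\bigr),
\]
where only the indices with $\varphi_iu\not\equiv0$ are kept.

Let $a_i$ and $b_i$ be the essential suprema on $B_{14r}(p_i)$ of $r^{-1}|u|+|\nabla u|+r|\Delta u|$ and of $|\nabla v|+r|\Delta v|$. Since $Y$ is geodesic, $|v-c_i|\le Crb_i$ on $\supp\psi_i$. Thus the two arguments are $Ca_i$ and $Cb_i$ times $(p_i,7r)$-atoms. With $\mu_i=\mu(B_{14r}(p_i))$ and $\beta_i=\beta(B_{350r}(p_i))$, \eqref{eq:M} gives
\[
|S(u,v)|\le CM\sum_ia_ib_i\bigl((\eps/r)^\alpha\mu_i+\beta_i^\alpha\mu_i^{1-\alpha}\bigr).
\]
If $(x,y)\in\supp\pi$ and one of $x,y$ lies in $B_{14r}(p_i)$, then $a_ib_i\le F(x,y)$. The balls $B_{350r}(p_i)$ lie in $B$ and have bounded overlap. Hence, summing over the indices with $\mu_i>0$,
\[
\sum a_ib_i\mu_i\le CI,\qquad\sum a_ib_i\beta_i\le C\beta(B)\sup F.
\]
H\"older's inequality concludes the proof.
\end{proof}

\subsection{A self-improving estimate}

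We now fix $(p,r)$ and improve \eqref{eq:M} there. Divide the distance and the atoms by $r$, and multiply all measures by the same constant. This preserves the $\RCD^*(K,N)$ condition and \eqref{eq:M}. So we may assume, writing $B_s=B_s(p)$, that
\begin{equation}\label{eq:norm}
r=1,\qquad\mu(B_2)=1,\qquad\xi:=\xi(p,1)=\eps+\beta(B_{50}).
\end{equation}
Put
\[
\theta:=M\xi^\alpha,\qquad\gamma:=(1-\alpha)/2.
\]
In the next four lemmas we assume \eqref{eq:norm} and $\xi\le r_0$. Then $\pi(B_3\times B_3)\ge1/2$. Moreover $\m(B_{50})+\n(B_{50})\le C$: use doubling in a space containing $p$, and then the coupling.

\begin{lemma}[Paraproduct estimate]\label{lem:para}
Let $u$ on $X$ and $v$ on $Y$ be $1$-Lipschitz, bounded by $1$ and supported in $B_{30}$. Suppose that
\[
\|\Delta u\|_1+\|\Delta v\|_1\le A,\qquad\min\{\|u\|_1,\|v\|_1\}\le\sigma,
\]
with $A\ge1$ and $\xi\le\sigma\le1$. Then $|S(u,v)|\le C\theta A^{1-\gamma}\sigma^\gamma$.
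\end{lemma}
\begin{proof}
Choose $J$ with $\xi\le r_J<2\xi$, and write
\[
S(u_{\le J},v_{\le J})=\sum_{j=0}^JS(u_j,v_{\le j})+\sum_{j=1}^JS(u_{\le j-1},v_j).
\]
Apply Lemma~\ref{lem:one} to each term at scale $r_j$, with the star on the factor $u_j$ or $v_j$. Lemma~\ref{lem:dyadic} gives $\sup F\le C$ and $I\le C\min\{Ar_j,\sigma/r_j\}$. Thus the term is bounded by
\[
C\theta\bigl((I/r_j)^\alpha+1\bigr)I^{1-\alpha}\le C\theta A^\alpha\min\{Ar_j,\sigma/r_j\}^{1-\alpha}.
\]
The sum over $j$ is at most $C\theta A^\alpha(A\sigma)^\gamma=C\theta A^{1-\gamma}\sigma^\gamma$.

By Lemma~\ref{lem:dyadic} again, $\|\nabla(u-u_{\le J})\|_1\le C\sum_{j>J}Ar_j\le C\xi A$, and similarly for $v$. So \eqref{eq:triv} gives
\[
|S(u,v)-S(u_{\le J},v_{\le J})|\le C\min\{1,\xi A\}\le C(\xi A)^{1-\gamma}.
\]
Finally, $\xi^{1-\gamma}=\xi^\alpha\xi^\gamma\le\theta\sigma^\gamma$.
\end{proof}

By bilinearity, the lemma also applies when its hypotheses hold up to constant factors. We use it to transplant an atom to the other space with an error much smaller than $\theta$.

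\begin{lemma}[Transplantation]\label{lem:trans}
Assume $\theta\le1$, and put $\zeta:=\theta^{1+\gamma/(N+1)}$. Then $\zeta\ge\xi$, and for every $(p,1)$-atom $f$ on $X$ there is $f'$ on $Y$, supported in $B_3$, with
\[
|f'|+|\nabla f'|+|\Delta f'|\le C,\qquad\int|f-f'|\di\pi\le C\zeta.
\]
\end{lemma}
\begin{proof}
Let $\tau=\theta^{1/(N+1)}$. Then $\tau\ge\xi$ and $\zeta=\theta\tau^\gamma\ge\xi$. Extend $f$ to a $3$-Lipschitz function $\tilde f$ on $Z$, with $|\tilde f|\le1$ and support in $\overline B_{3/2}$. Let $q\n$ be the second marginal of $\Delta f(x)\,\pi$, so that $|q|\le1$ and $q=0$ outside $B_{3/2}$. On $Y$ define
\[
g:=\Res_\tau(\tilde f-\tau q),\qquad\text{so that}\quad\Delta g=q+(g-\tilde f)/\tau.
\]
By \eqref{eq:res}, $|g|+|\nabla g|\le C$.

Let $\phi=1_{B_4}\operatorname{sign}(g-\tilde f)$ and $w=\tau\Res_\tau\phi$. Then $|w|\le\tau$, $|\nabla w|\le C$ and $|\Delta w|=|\Res_\tau\phi-\phi|\le2$. Take a cut-off $\chi$ on $Y$ equal to $1$ on $B_2$. The symmetry of $\Res_\tau$ and Lemma~\ref{lem:compare}(a) give
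\begin{align*}
\int_{B_4}|g-\tilde f|\di\n&=\int(\tilde f\Delta w-qw)\di\n\\
&=-\G(f,\chi w)+O(\xi)=-S(f,\chi w)+O(\xi).
\end{align*}
By Lemma~\ref{lem:para} with $A=1$ and $\sigma=\tau$, this is at most $C\zeta$.

Now $g-\tilde f$ is $C$-Lipschitz, and $\n(B_s(y))\ge cs^N$ for $y\in Y\cap B_3$ and $s\le1$. Therefore $|g-\tilde f|\le C\zeta^{1/(N+1)}\le C\tau$ on $B_3$. It follows that $|\Delta g|\le C$ on $B_3$, and $f':=\chi g$ has the required properties.
\end{proof}

\begin{lemma}[Comparison along the Hopf--Lax flow]\label{lem:flow}
Let $0<s\le1/10$ and $\xi\le\zeta\le s^2$. Let $u$ on $X$ and $u'$ on $Y$ be supported in $B_3$. Suppose that they, their slopes and their Laplacians are bounded by $1$, and that $\int|u-u'|\di\pi\le\zeta$. Then
\[
|S(u,u')|\le C\theta s^\gamma+C\zeta s^{-2}\log(1/\zeta).
\]
\end{lemma}
\begin{proof}
We first modify $u,u'$ to make them uniformly close. Put $\Lambda=\zeta/s$ and
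\[
\mathcal P:=\{(x,y)\in X\times Y:\ \dist(x,y)<2\eps,\ |u(x)-u'(y)|<\Lambda\}.
\]
This set is open, and its complement has $\pi$-measure at most $s$. In particular $\mathcal P$ meets $B_3\times B_3$. With $b=(20-\dist(p,\cdot))_+$, define on $X$ and on $Y$ respectively
\[
g:=\min\Bigl\{b,\inf_{(x,y)\in\mathcal P}\bigl(u(x)+\dist(x,\cdot)\bigr)\Bigr\},\qquad
g':=\min\Bigl\{b,\inf_{(x,y)\in\mathcal P}\bigl(u'(y)+\dist(y,\cdot)\bigr)\Bigr\}.
\]
Then $g$ is $1$-Lipschitz, $u\le g\le b$, and $g=u$ on the projection $\mathcal P_X$ of $\mathcal P$. So $g=u$ outside the compact set $(X\cap\overline B_{20})\setminus\mathcal P_X$, whose measure is at most $s+\xi\le2s$. The same holds for $g'$.

For $0\le t\le s$ let $v_t=Q_tg$ and $v'_t=Q_tg'$, each computed in its own space. They are supported in $\overline B_{20}$. By Lemma~\ref{lem:HL} and the inequality $|v_t-g|\le t/2$,
\begin{equation}\label{eq:vt}
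\|\Delta v_t\|_1+\|\Delta v'_t\|_1\le Cs/t,\qquad\|v_t-u\|_1+\|v'_t-u'\|_1\le Cs.
\end{equation}

We claim that
\begin{equation}\label{eq:close}
|v_t(x)-v'_t(y)|\le\Lambda+3\eps\le4\Lambda\qquad\text{for }(x,y)\in\supp\pi.
\end{equation}
If $x\notin B_5$, then $(x,y)\in\mathcal P$ and $0=Q_tu(x)\le v_t(x)\le g(x)=0$. In the same way $v'_t(y)=0$. Suppose now that $x\in B_5$. In a geodesic space $Q_t\dist(z,\cdot)=H_t(\dist(z,\cdot))$, where
\[
H_t(\rho):=\min_{0\le a\le\rho}\{\rho-a+a^2/2t\}\quad(t>0),\qquad H_0(\rho):=\rho.
\]
The function $H_t$ is $1$-Lipschitz and does not depend on the space. Also, $Q_t$ commutes with infima. On $B_6$ we have $Q_tb\ge13$, while a pair in $\mathcal P\cap(B_3\times B_3)$ gives a competitor which is at most $10$. Hence
\[
v_t(x)=\inf_{(z,z')\in\mathcal P}\bigl(u(z)+H_t(\dist(z,x))\bigr),\qquad
v'_t(y)=\inf_{(z,z')\in\mathcal P}\bigl(u'(z')+H_t(\dist(z',y))\bigr),
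\]
and \eqref{eq:close} follows.

By \eqref{eq:close}, $|\int v_t\di\m-\int v'_t\di\n|\le C\Lambda$. Using this at $t=0$ and $t=s$, together with \eqref{eq:HJ}, we get
\[
\Bigl|\frac1s\int_0^s\bigl(\E(v'_t)-\E(v_t)\bigr)\di t\Bigr|\le C\Lambda/s.
\]
Next, Lemma~\ref{lem:compare}(b), \eqref{eq:vt}, \eqref{eq:close} and the trivial bound \eqref{eq:triv} give
\[
|S(v_t,v'_t)-\E(v'_t)+\E(v_t)|\le C\min\{1,\Lambda s/t\}.
\]
The mean of the right hand side over $(0,s)$ is at most $C\Lambda\log(1/\zeta)$. Finally, Lemma~\ref{lem:para} with $A=s/t$ and $\sigma=s$ gives
\[
|S(v_t,v'_t)-S(u,u')|\le|S(v_t-u,v'_t)|+|S(u,v'_t-u')|\le C\theta(s/t)^{1-\gamma}s^\gamma,
\]
whose mean is at most $C\theta s^\gamma$. Adding the three estimates proves the lemma.
\end{proof}

The last ingredient is qualitative.

\begin{lemma}\label{lem:soft}
For every $a>0$ there is $\xi_1=\xi_1(K,N,a)>0$ such that $|S(u,v)|\le a$ for all $(p,1)$-atoms $u,v$, whenever $\xi\le\xi_1$.
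\end{lemma}
\begin{proof}
Otherwise there is a sequence of counterexamples, indexed by $i$, with $\xi\to0$. By Gromov's compactness theorem and the stability of the $\RCD^*$ condition \cite{GMS,EKS}, we may pass to a subsequence and embed all the $Z_i$ in one proper space, so that $p_i\to p$, $(X_i,\m_i)\to(X,\m)$ and $(Y_i,\n_i)\to(Y,\n)$. The couplings show that $\m=\n$ on $B_{49}(p)$. Hence the two limit spaces coincide on that ball.

Extend $u_i,v_i$ to equi-Lipschitz functions on the ambient space. We may assume that they converge locally uniformly to $u,v$. By \cite[Theorem 2.7]{AH}, $\Delta u_i$ and $\Delta v_i$ converge weakly to the Laplacians of $u|_X$ and $v|_Y$. Lemma~\ref{lem:compare}(a) gives
\[
\lim_iS(u_i,v_i)=\int_Xv\Delta u\di\m-\int_Yu\Delta v\di\n=\int_Y\Gamma(u,v)\di\n-\int_X\Gamma(u,v)\di\m.
\]
Both integrands vanish outside $\overline B_1(p)$, and $\Gamma$ is determined by slopes. So the limit is $0$, a contradiction.
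\end{proof}

\begin{theorem}[Almost Lipschitz stability]\label{thm:key}
For every $\alpha\in(0,1)$, inequality \eqref{eq:M} holds with $M\le C(K,N,\alpha)$.
\end{theorem}
\begin{proof}
Fix $(p,r)$ and normalize as in \eqref{eq:norm}. Let $f$ be an atom on $X$ and $g'$ an atom on $Y$.

Suppose first that $\theta\le\theta_0$, where $\theta_0\le r_0$ is a constant to be chosen. Then $\xi\le r_0$. Lemma~\ref{lem:trans} and its symmetric version provide $f'$ on $Y$ and $g$ on $X$, close to $f$ and $g'$ respectively. By Lemma~\ref{lem:compare}(a),
\begin{align*}
S(f,g')=\G(f,g')+O(\xi)&=\int g\Delta f\di\m-\int f'\Delta g'\di\n+O(\zeta)\\
&=\E(f',g')-\E(f,g)+O(\zeta).
\end{align*}
The same formula holds for $S(g,f')$. Therefore
\[
4S(f,g')=S(f+g,f'+g')-S(f-g,f'-g')+O(\zeta).
\]
After division by a constant, Lemma~\ref{lem:flow} applies to both pairs, provided $\zeta\le s^2$. It gives
\[
|S(f,g')|\le C_1\theta s^\gamma+C_1\zeta s^{-2}\log(1/\zeta),\qquad\zeta=\theta^{1+\gamma/(N+1)},
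\]
where $C_1$ depends only on $K,N,\alpha$. Choose $s\le1/10$ with $C_1s^\gamma\le1/4$. Then choose $\theta_0$ so small that $\theta\le\theta_0$ implies both $\zeta\le s^2$ and that the last term is at most $\theta/4$. We obtain
\[
|S(f,g')|\le\theta/2=\tfrac12M\xi^\alpha.
\]

Suppose now that $\theta>\theta_0$, and let $\xi_1\le r_0$ be given by Lemma~\ref{lem:soft} with $a=\theta_0/2$. If $\xi\le\xi_1$, then again $|S(f,g')|\le\theta/2$. If $\xi>\xi_1$, then $|S(f,g')|\le C\le C\xi_1^{-\alpha}\xi^\alpha$.

Since $(p,r)$ was arbitrary, $M\le\max\{1,M/2,C\xi_1^{-\alpha}\}$. As $M$ is finite, the theorem follows.
\end{proof}

\section{Rates for local problems with Dirichlet conditions}\label{sec:dir}

For $L\ge1$, let $\mathcal M(K,N,L)$ be the class of pointed $\RCD^*(K,N)$ spaces $(X,\dist,\m,o)$ with
\[
\operatorname{diam}X\ge1/L,\qquad1/L\le\m(B_1(o))\le L.
\]
Throughout this section $(X,\dist,\m,o)$ and $(Y,\dist,\n,o')$ belong to this class, and $\pi$ is an $\eps$-coupling with defect $\beta$. We may assume $\eps>0$, since $\eps$ can be increased. We fix $\alpha\in(0,1)$ and set
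\begin{equation}\label{eq:delta}
\eta:=\beta\bigl(B_{L+4}(o)\cup B_{L+4}(o')\bigr),\qquad\delta:=\dist(o,o')+\eps^\alpha+\eta^{1/3}.
\end{equation}

Let $G_R$ be the inverse of $1-\Delta$ on $B_R(o)$ with Dirichlet conditions, extended by zero, and put
\[
\Phi_R(a):=\int aG_Ra\di\m=\max_{w\in H^{1,2}_0(B_R(o))}\int\bigl(2aw-w^2-\Gamma(w)\bigr)\di\m.
\]
The corresponding objects on $(Y,o')$ are $G'_R$ and $\Phi'_R$.

\begin{proposition}[Comparison of resolvents]\label{prop:res}
There are $\delta_0,C>0$, depending only on $K,N,L,\alpha$, with the following property. Let $\delta\le\delta_0$ and $R\in[1/L,L]$. Let $a$ on $X$ and $a'$ on $Y$ be bounded by $1$ and vanish outside $B_{L+1}(o)$. Then
\[
\Phi_R(a)\le\Phi'_{R+4\delta}(a')+C\delta+2\int|a-a'|\di\pi.
\]
\end{proposition}
\begin{proof}
\emph{Step 1: penalization.} Let $\rho=\dist(o,\cdot)$ on $Z$, let $\ell=\log(1/\delta)$, and put
\[
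V:=\delta^{-2}\exp\bigl(-3\ell(R+\delta-\rho)_+/\delta\bigr).
\]
Thus $V\le\delta$ on $\{\rho\le R\}$ and $V=\delta^{-2}$ on $\{\rho\ge R+\delta\}$. Let $f\in H^{1,2}(X)$ solve $f-\Delta f+2Vf=a$, and set
\[
\Psi:=\int af\di\m,\qquad P:=\int Vf^2\di\m.
\]
Define $f',\Psi',P'$ on $Y$ in the same way, with the same $V$. By the maximum principle $|f|,|f'|\le1$, so $\Psi,\Psi',P,P'\le C$. We claim that
\begin{equation}\label{eq:pen}
\Phi_R(a)\le\Psi-P+C\delta,\qquad\Psi'+P'\le\Phi'_{R+4\delta}(a')+C\delta.
\end{equation}

The functional $\mathcal J(w)=\int(2aw-w^2-\Gamma(w)-2Vw^2)\di\m$ attains its maximum $\Psi$ at $f$. For $w=G_Ra$ we have $\int Vw^2\di\m\le C\delta$. Hence
\[
\Phi_R(a)-C\delta\le\mathcal J(w)\le\Psi-2\int V(w-f)^2\di\m\le\Psi-P+C\delta.
\]
For the second inequality, let $\vartheta=\min\{2,(\rho-R-\delta)_+/\delta\}$ and $w=f'(\cos\vartheta)_+$. This function has compact support in $B_{R+4\delta}(o')$. Since $|\nabla\vartheta|^2\le V$, the Cauchy--Schwarz inequality gives $\Gamma(w)\le\Gamma(f')+V(f')^2$. Also $|w|\le|f'|$, and
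\[
\int|a'||w-f'|\di\n\le\int_{\{\rho\ge R+\delta\}}|a'f'|\di\n\le C\delta\sqrt{P'}\le C\delta.
\]
Using $w$ as a competitor for $\Phi'_{R+4\delta}(a')$ proves \eqref{eq:pen}.

Put $W:=\delta+P+P'$. By \eqref{eq:pen}, it remains to prove that
\begin{equation}\label{eq:goal}
|\Psi-\Psi'|\le W+C\delta+2\int|a-a'|\di\pi.
\end{equation}

\emph{Step 2: localization.} Let $\hat\delta=\delta\ell^2$ and $\Sigma=\{|\rho-R|\le\hat\delta\}$. The equation for $f$ can be written as
\[
f=\Res_{\delta^2/2}\Bigl(\tfrac{\delta^2}2(a-f)+(1-\delta^2V)f\Bigr).
\]
The first summand is bounded by $\delta^2$. The second is bounded by $1$ and vanishes on $\{\rho\ge R+\delta\}$. Split the integral defining the resolvent at $t=2\ell$, and use \eqref{eq:H} and \eqref{eq:res}. Since $e^{-2\ell}+e^{-\ell^{3/2}/2}\le C\delta^2$, we get
\begin{equation}\label{eq:decay}
|f|+\delta|\nabla f|\le C\ \text{ on }X,\qquad|f|+\delta|\nabla f|\le C\delta^2\ \text{ on }\{\rho\ge R+\hat\delta\}.
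\end{equation}
The same holds for $f'$.

Let $u$ and $v$ be the products of $f$ and $f'$ with cut-offs equal to $1$ on $B_{L+1}(o)$. By \eqref{eq:decay}, $\Delta u=(1+2V)u-a+O(\delta)1_{B_{L+2}(o)}$, and likewise for $v$. Hence
\[
\G(u,v)=\int\bigl(2(V(x)-V(y))uv+ua'-av\bigr)\di\pi+O(\delta).
\]
On $\supp\pi$ we have $|V(x)-V(y)|\le C(\eps\ell/\delta)\sqrt{V(x)V(y)}$. Here $\eps\ell/\delta$ is small, because $\eps\le\delta^{1/\alpha}$. For small $\delta_0$ it follows that
\[
|\Psi-\Psi'|\le|\G(u,v)|+\tfrac12W+C\delta+2\int|a-a'|\di\pi.
\]
So \eqref{eq:goal} is reduced to
\begin{equation}\label{eq:goal2}
|\G(u,v)|\le\tfrac12W+C\delta.
\end{equation}

\emph{Step 3: weighted bounds.} Let $U=|u|+|\Delta u|$ and $U'=|v|+|\Delta v|$. By \eqref{eq:decay},
\[
U\le C1_{B_{L+2}(o)}+g,\qquad\text{where }g:=2V|f|1_\Sigma,\quad\|g\|_2^2\le4W/\delta^2.
\]
In particular $\|U\|_\infty\le C\delta^{-2}$ and $\|U\|_2^2\le CW/\delta^2$. Put
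\[
H:=\hat\delta W/\delta^2\ge1,\qquad\omega_s:=1+s^{-1}e^{-|\rho-R|/s}\quad(\hat\delta\le s\le1).
\]
For $r\le1$ write $\hat r=\max\{r,\hat\delta\}$. Lemma~\ref{lem:shell} gives
\[
\A_r1_\Sigma\le C\hat\delta\,\omega_{\hat r},\qquad\A_r1_\Sigma\le C\hat\delta/r,\qquad\A_r\omega_s\le C/r.
\]
For the last bound, sum over the shells of widths $s,2s,3s,\dots$. These bounds hold on $Y$ too, since $|\rho-\dist(o',\cdot)|\le\delta$. Using $(\A_rg)^2\le\A_r1_\Sigma\cdot\A_r(g^2)$ and the symmetry of $\A_r$, we obtain, for all $r$ and $s$ as above,
\begin{equation}\label{eq:weights}
\int\frac{U^2}{\omega_{\hat\delta}}\di\m+\int\frac{(\A_rU)^2}{\omega_{\hat r}}\di\m+\int(r\A_rU)^2\omega_s\di\m\le CH.
\end{equation}
Indeed, in each integral $g$ contributes at most $C\hat\delta\|g\|_2^2$, and the bounded part of $U$ contributes at most $C$. The same bounds hold for $U'$.

Set $U_j=r_j\A_{r_j}U$ and $\tilde U_j=U_j+\M U_j$, and define $U'_k,\tilde U'_k$ similarly. The weights $\omega_s$ are comparable at points within distance $10\eps$. So they are comparable across $\pi$, and $\M$ is bounded on the corresponding weighted $L^2$ spaces. The Cauchy--Schwarz inequality and \eqref{eq:weights} now give
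\begin{equation}\label{eq:pairs}
\int\tilde U_j\tilde U'_k\di\pi\le CH\min\{r_j,r_k\},\qquad\int\bigl(\tilde U_jU'+U\tilde U'_k\bigr)\di\pi\le CH.
\end{equation}

\emph{Step 4: summation over scales.} By Lemma~\ref{lem:dyadic}, the dyadic pieces of $u$ satisfy
\[
[u_j]^*_{r_j}\le CU_j,\qquad[u_j]^*_{r_j}\le Cc_j,\qquad\text{where }c_j:=\min\{r_j^{-1},r_j\delta^{-2}\},
\]
and likewise for $v$. From \eqref{eq:bar} we get $|\bar u(y)-u(x)|\le C\sum_j\min\{\eps,r_j\}\tilde U_j(x)$ on $\supp\pi$. Thus Lemma~\ref{lem:compare}(a), \eqref{eq:decay} and \eqref{eq:pairs} give
\[
|\G(u,v)-S(u,v)|\le CH\eps\log(1/\eps)+C\eta\delta^{-2}.
\]

Since $\sum c_j<\infty$, the dyadic series converge in the Lipschitz norm, and $S(u,v)=\sum_{j,k}S(u_j,v_k)$. By \eqref{eq:triv} and \eqref{eq:pairs}, the terms with $\min\{r_j,r_k\}<\eps$ contribute at most $CH\eps\log(1/\eps)$.

For the remaining terms, fix $\nu$ with $\max\{\alpha,1/2\}<\nu<1$, and use Theorem~\ref{thm:key} with exponent $\nu$. By symmetry suppose $\eps\le r_j\le r_k$. Apply Lemma~\ref{lem:one} at scale $r_j$, noting that $[v_k]_{r_j}\le[v_k]_{r_k}$. We have
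\[
\sup F\le Cc_jc_k,\qquad I\le CHr_j,\qquad I\le Cr_jr_kW/\delta^2.
\]
These terms therefore contribute at most
\[
C\eps^\nu H\sum_j(j+1)r_j^{1-\nu}+C\eta^\nu(W/\delta^2)^{1-\nu}\Bigl(\sum_jc_j^\nu r_j^{1-\nu}\Bigr)^2.
\]
The first sum converges. The second is at most $C\delta^{1-2\nu}$, because $\nu>1/2$. As $\eta\le\delta^3$, we arrive at
\[
|\G(u,v)|\le C\eps^\nu H+C\delta^\nu W^{1-\nu}+C\delta.
\]
Now $C\eps^\nu H\le C\delta^{\nu/\alpha-1}\ell^2W\le W/4$ for small $\delta_0$. By Young's inequality, the middle term is at most $W/4+C\delta$. This proves \eqref{eq:goal2}.
\end{proof}

We can now prove the main result.

\begin{theorem}[Rate of local spectral convergence]\label{thm:main}
Let $(X,\dist,\m,o)$ and $(Y,\dist,\n,o')$ belong to $\mathcal M(K,N,L)$, let $\alpha\in(0,1)$, and let $\delta$ be defined by \eqref{eq:delta} for some $\eps$-coupling. Then, for every $k\ge1$ and every $R\in[1/L,L]$,
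\[
\lambda_k^D(B_{R+4\delta}(o'))\le\lambda_k^D(B_R(o))+C(K,N,L,\alpha,k)\,\delta.
\]
The same holds with the two spaces exchanged.
\end{theorem}
\begin{proof}
In both spaces there is a geodesic of length $1/(3L)$ issuing from the base point. Cut-offs supported in $k$ disjoint balls along it show that all the eigenvalues in question are at most $C$. So we may assume that $\delta$ is small.

Put $\lambda=\lambda_k^D(B_R(o))$. Let $a$ belong to the span of the first $k$ Dirichlet eigenfunctions, with $\|a\|_2=1$. Then $\Phi_R(a)\ge(1+\lambda)^{-1}$ and $\|\nabla a\|_1\le C$. The Dirichlet heat flow is dominated by $h_t$, so \eqref{eq:gauss} also gives $\|a\|_\infty\le C$.

Let $a'=\bar a1_{Y_\pi}$, which depends linearly on $a$. Applying \eqref{eq:poinc} on the balls $B_{5\cdot2^{-i}\eps}(x)$ and summing over $i\ge0$, we get
\[
\int|a-a'|\di\pi\le C\sum_{i\ge0}2^{-i}\eps\|\nabla a\|_1\le C\eps.
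\]
Hence $\|a'\|_2^2\le1+C(\eps+\eta)$. Proposition~\ref{prop:res}, applied to constant multiples of $a$ and $a'$, gives $\Phi'_{R+4\delta}(a')\ge(1+\lambda)^{-1}-C\delta>0$. In particular $a\mapsto a'$ is injective. The min-max principle for $G'_{R+4\delta}$ yields
\[
\frac1{1+\lambda_k^D(B_{R+4\delta}(o'))}\ge\frac{(1+\lambda)^{-1}-C\delta}{1+C\delta},
\]
which proves the theorem.
\end{proof}

At a fixed radius, the error is controlled by the single nondecreasing function
\[
\T(R):=\Phi_R(1).
\]

\begin{corollary}[Fixed radius]\label{cor:fixed}
Under the assumptions of Theorem~\ref{thm:main}, let $R\pm4\delta\in[1/L,L]$. Let $a,b$ be $1$-Lipschitz functions on $Z$, bounded by $1$. Then both
\[
|\lambda_k^D(B_R(o'))-\lambda_k^D(B_R(o))|\qquad\text{and}\qquad\Bigl|\int bG'_Ra\di\n-\int bG_Ra\di\m\Bigr|
\]
are at most $C\bigl(\delta+\T(R+4\delta)-\T(R-4\delta)\bigr)$. In particular,
\[
\int_{1/L}^L|\lambda_k^D(B_R(o'))-\lambda_k^D(B_R(o))|\di R\le C\delta.
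\]
Moreover, $\T$ is continuous at $R$ if and only if \eqref{eq:AH} holds.
\end{corollary}
\begin{proof}
For the estimates we may assume that $\delta$ is small. If $R_1<R_2$, the operator $G_{R_2}-G_{R_1}$ preserves positivity, by the comparison principle. Hence
\begin{equation}\label{eq:T}
0\le\Phi_{R_2}(a)-\Phi_{R_1}(a)\le\|a\|_\infty^2\bigl(\T(R_2)-\T(R_1)\bigr).
\end{equation}
For $R_1,R_2\in[1/L,L]$, apply this on the span of the first $k$ eigenfunctions of $B_{R_2}(o)$. The min-max principle gives
\[
\lambda_k^D(B_{R_1}(o))-\lambda_k^D(B_{R_2}(o))\le C\bigl(\T(R_2)-\T(R_1)\bigr).
\]
The eigenvalue bound now follows from Theorem~\ref{thm:main}, used in both directions. Its integrated form follows because $\T$ is monotone and $\T(L)\le C$.

Next multiply $a$ by a Lipschitz cut-off on $Z$, equal to $1$ on $B_{L+1/4}(o)$ and vanishing outside $B_{L+1/2}(o)$. Proposition~\ref{prop:res} in both directions gives
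\[
\Phi_{R-4\delta}(a)-C\delta\le\Phi'_R(a)\le\Phi_{R+4\delta}(a)+C\delta.
\]
Together with \eqref{eq:T} and polarization, this proves the bound for the resolvents.

Finally, the resolvents are given by orthogonal projections in $H^{1,2}(X)$. As $R'\uparrow R$, $G_{R'}$ converges strongly to $G_R$. As $R'\downarrow R$, it converges strongly to the resolvent $\hat G_R$ associated with the right hand side of \eqref{eq:AH}. By \eqref{eq:T}, $\T$ is continuous at $R$ if and only if $\hat G_R=G_R$, that is, if and only if the two form domains agree.
\end{proof}

\begin{remark}
Let $(X,\dist,\m,o)$ be the limit of a convergent sequence, with corresponding errors $\delta_i\to0$. Under \eqref{eq:AH}, the corollary gives convergence of the eigenvalues and of the resolvents, also for radii $R_i\to R$. This recovers the local spectral convergence of \cite{AH}. At every radius where $\T$ is differentiable, hence for almost every $R$, the errors at radius $R$ are $O(\delta_i)$. The exceptional set of radii does not depend on the sequence or on $k$.
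\end{remark}

\begin{remark}[Standard distances]\label{rem:distances}
Let $\m,\n$ be probability measures and let $0<d\le1$. Suppose that $\dist(o,o')$ and the Prokhorov distance between $\m$ and $\n$ are less than $d$. Strassen's theorem gives a $d$-coupling with $\eta\le2d$. With $\alpha=1/3$ we obtain $\delta\le Cd^{1/3}$.

Suppose instead that $\dist(o,o')+W_p(\m,\n)\le d$, and restrict an optimal plan to $\{\dist\le\eps\}$, where $\eps=d^{p/(p+3)}$. Then $\eta\le2(d/\eps)^p=2\eps^3$, and so $\delta\le Cd^{\alpha p/(p+3)}$. For the $L^2$-transportation distance of Sturm \cite{St}, in its pointed form, this gives every exponent below $2/5$.
\end{remark}

We conclude with the problem without boundary conditions, where no penalization is needed.

\begin{theorem}[Rate of global spectral convergence]\label{thm:global}
Let $X,Y\in\mathcal M(K,N,L)$ have diameter at most $L$, and let $\pi$ be an $\eps$-coupling with total defect $\eta=\beta(Z)$. Then, for every $\alpha\in(0,1)$ and every $k$,
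\[
|\lambda_k(X)-\lambda_k(Y)|\le C(K,N,L,\alpha,k)\,(\eps+\eta)^\alpha.
\]
\end{theorem}
\begin{proof}
The eigenvalues are bounded by $C$, so we may assume that $\eps+\eta$ is small. Let $a$ on $X$ and $a'$ on $Y$ be bounded by $1$, and put $u=\Res_1a$ and $v=\Res_1a'$. By \eqref{eq:res}, these functions, their slopes and their Laplacians are bounded by $C$. Lemma~\ref{lem:compare}(a), Lemma~\ref{lem:one} at scale $r_0$ and Theorem~\ref{thm:key} give
\[
\Bigl|\int(ua'-av)\di\pi\Bigr|=|\G(u,v)|\le C(\eps+\eta)^\alpha.
\]
Therefore
\[
\Bigl|\int a\Res_1a\di\m-\int a'\Res_1a'\di\n\Bigr|\le C(\eps+\eta)^\alpha+2\int|a-a'|\di\pi.
\]
The min-max argument in the proof of Theorem~\ref{thm:main}, used in both directions, completes the proof.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Calculus and heat flow in metric measure spaces and applications to spaces with Ricci bounds from below}, Invent. Math. 195 (2014), 289--391.

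\bibitem{AH} L. Ambrosio, S. Honda, \emph{Local spectral convergence in $\RCD^*(K,N)$ spaces}, Nonlinear Anal. 177 (2018), 1--23; arXiv:1703.04939.

\bibitem{ANRV} L. Ambrosio, F. Nobili, F. Renzi, F. Vitillaro, \emph{Stability of local Riemannian Ricci curvature lower bounds}, arXiv:2607.27008.

\bibitem{Bo} J.-M. Bony, \emph{Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires}, Ann. Sci. \'Ecole Norm. Sup. 14 (1981), 209--246.

\bibitem{BIK} D. Burago, S. Ivanov, Y. Kurylev, \emph{Spectral stability of metric-measure Laplacians}, Israel J. Math. 232 (2019); arXiv:1506.06781.

\bibitem{Ch} J. Cheeger, \emph{Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. 9 (1999), 428--517.

\bibitem{CC} J. Cheeger, T. H. Colding, \emph{On the structure of spaces with Ricci curvature bounded below. III}, J. Differential Geom. 54 (2000), 37--74.

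\bibitem{Di} V. Divol, \emph{Spectral stability of empirical metric-measure Laplacians}, arXiv:2608.23150.

\bibitem{EKS} M. Erbar, K. Kuwada, K.-T. Sturm, \emph{On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces}, Invent. Math. 201 (2015), 993--1071.

\bibitem{Fu} K. Fukaya, \emph{Collapsing of Riemannian manifolds and eigenvalues of Laplace operator}, Invent. Math. 87 (1987), 517--547.

\bibitem{Gi1} N. Gigli, \emph{On the differential structure of metric measure spaces and applications}, Mem. Amer. Math. Soc. 236 (2015), no. 1113.

\bibitem{Gi2} N. Gigli, \emph{On the regularity of harmonic maps from $\RCD(K,N)$ to $\mathrm{CAT}(0)$ spaces and related results}, arXiv:2204.04317.

\bibitem{GMS} N. Gigli, A. Mondino, G. Savar\'e, \emph{Convergence of pointed non-compact metric measure spaces and stability of Ricci curvature bounds and heat flows}, Proc. Lond. Math. Soc. 111 (2015), 1071--1129.

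\bibitem{In} M. Inagaki, \emph{Spectral convergence of graph Laplacians with Ricci curvature bounds and in non-collapsed Ricci limit spaces}, arXiv:2506.07427.

\bibitem{JLZ} R. Jiang, H. Li, H. Zhang, \emph{Heat kernel bounds on metric measure spaces and some applications}, Potential Anal. 44 (2016), 601--627.

\bibitem{Ku} K. Kuwada, \emph{Duality on gradient estimates and Wasserstein controls}, J. Funct. Anal. 258 (2010), 3758--3774.

\bibitem{MN} A. Mondino, A. Naber, \emph{Structure theory of metric measure spaces with lower Ricci curvature bounds}, J. Eur. Math. Soc. 21 (2019), 1809--1854.

\bibitem{MS1} A. Mondino, D. Semola, \emph{Weak Laplacian bounds and minimal boundaries in non-smooth spaces with Ricci curvature lower bounds}, arXiv:2107.12344.

\bibitem{MS2} A. Mondino, D. Semola, \emph{Lipschitz continuity and Bochner--Eells--Sampson inequality for harmonic maps from $\RCD(K,N)$ spaces to $\mathrm{CAT}(0)$ spaces}, arXiv:2202.01590.

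\bibitem{NRV} F. Nobili, F. Renzi, F. Vitillaro, \emph{Mosco-convergence of Cheeger energies on varying spaces satisfying curvature dimension conditions}, arXiv:2511.13320.

\bibitem{Ra} T. Rajala, \emph{Local Poincar\'e inequalities from stable curvature conditions on metric spaces}, Calc. Var. Partial Differential Equations 44 (2012), 477--494.

\bibitem{St} K.-T. Sturm, \emph{On the geometry of metric measure spaces. I}, Acta Math. 196 (2006), 65--131.

\bibitem{ZZ} H.-C. Zhang, X.-P. Zhu, \emph{Weyl's law on $\RCD^*(K,N)$ metric measure spaces}, arXiv:1701.01967.

\end{thebibliography}
\end{document}
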